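\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The radius equation for ring patterns]{A short proof of the radius equation for orthogonal ring patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bobenko, Hoffmann and R\"orig that
planar orthogonal ring patterns are determined by their radii, and that the
radii are characterized by the equation of orthogonal circle patterns. The
equation comes from the fact that a diagonal of a rhombus bisects its angle.
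One argument covers positive, negative and vanishing inner radii. It also shows
that every ring pattern is the mean of a circle pattern and its dual.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Orthogonal circle patterns on the square grid are discrete counterparts of
holomorphic maps. Schramm~\cite{schramm} described them by one equation per
circle for the radii, and this equation has a convex variational
principle~\cite{BS}. In a ring pattern each circle is replaced by two concentric
ones. Such patterns were used on the sphere by Tellier et al.~\cite{tellier} to
build discrete surfaces of constant mean curvature, see also~\cite{BHS}. The
planar theory is due to Bobenko, Hoffmann and R\"orig~\cite{BHR}. Their main
result \cite[Thm.~2.4]{BHR} says that, in suitable variables, the radii of ring
patterns are characterized by Schramm's equation. Spherical and hyperbolic
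patterns are studied in~\cite{bobenko,buecking,XX}.

The proof in~\cite{BHR}, the only one we know of, computes the angle of the
quadrilateral spanned by two rings through a chain of identities for hyperbolic
functions. This angle jumps when an inner radius changes sign, so the closing
condition at a ring is discussed separately for positive, negative and zero
radius. We remove both the computation and the three cases. The computation is
replaced by adding two vectors of equal length. The cases disappear because we
follow the direction of the common tangent at each touching point, which does
not jump. The interior cone angles $2\pi$, $0$, $-2\pi$, an input of the
argument in~\cite{BHR}, now come out as a consequence.

Sect.~\ref{sec:rings} recalls the notions of~\cite{BHR} and contains the whole
proof of Theorem~\ref{thm:main}. The only outside fact it uses is that closed
$1$-forms on a simply connected complex are exact. Describing a pattern by radii
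at the centers and unit vectors at the intersection points is a known device for
circle patterns, see the Hirota system in~\cite{BMS}; we adapt it to signed
radii. In Sect.~\ref{sec:circles} we deduce that the deformation of ring
patterns found in~\cite{BHR} is a linear combination of two circle patterns.

\section{Ring patterns and their radii}
\label{sec:rings}

Let $G$ be a cell complex made of finitely or infinitely many unit squares of
$\Z^2$, with their edges and vertices. We write $w\sim v$ if $vw$ is an edge,
and $\Val(v)$ for the number of neighbors of~$v$. A vertex is \emph{interior} if
it lies in four squares of $G$, and a \emph{boundary} vertex otherwise. The dual
complex $G^*$ has a vertex for each square, an edge for each edge shared by two
squares, and a $2$-cell for each interior vertex. Both $G$ and $G^*$ are assumed
to be simply connected, and in particular connected. The corners of a square are
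numbered $v_0,v_1,v_2,v_3$ counter-clockwise from the lower left, with indices
modulo~$4$.

The \emph{ring} at a vertex $v$ has a center $z_v\in\C$, an inner circle $c_v$
of radius $|r_v|$, and an outer circle $C_v$ of radius $R_v>|r_v|$. The sign of
$r_v\in\R$ is its orientation.

\begin{definition}[Orthogonal ring patterns]
\label{def:pattern}
Rings at the vertices of $G$ form an \emph{orthogonal ring pattern} if the
following conditions hold.
\begin{enumerate}
\item[(i)] Whenever $v\sim w$, the circles $C_v$ and $c_w$ are orthogonal:
$|z_v-z_w|^2=R_v^2+r_w^2$.
\item[(ii)] For each square $f$ the circles $c_{v_0},C_{v_1},c_{v_2},C_{v_3}$
have a common point $p_f$, at which the two outer circles touch externally.
\item[(iii)] The touching points follow the orientation of the rings. That is,
let $vw$ be a side of $f$ with $v\in\{v_0,v_2\}$. Then $p_f$ lies on the same
side of the directed line $z_vz_w$ as $f$ does of $vw$ if $r_v>0$, and on the
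opposite side if $r_v<0$.
\end{enumerate}
\end{definition}

This is \cite[Def.~2.1]{BHR} with the sign conventions of its figures written
out; Remark~\ref{rem:conventions} gives the comparison.

By (i), neighbors satisfy $R_v^2+r_w^2=r_v^2+R_w^2$. So, as observed
in~\cite{BHR}, all rings have the same area $\pi\ell^2$ with $\ell>0$, and there
are unique \emph{$\rho$-radii} $\rho_v\in\R$ with
\begin{equation}
\label{eq:rho}
R_v=\ell\cosh\rho_v,\qquad r_v=\ell\sinh\rho_v .
\end{equation}
We keep $\ell$ fixed; changing it rescales the pattern. In the next two lemmas
the radii are given by~\eqref{eq:rho} for an arbitrary function $\rho$.

The centers of the four rings of a square lie on a right-angled cross through
the touching point (Fig.~\ref{fig:cross}, left).

\begin{lemma}
\label{lem:cross}
The rings form an orthogonal ring pattern if and only if for each square $f$
there are $p_f,u_f\in\C$ with $|u_f|=1$ and
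\begin{equation}
\label{eq:cross}
z_{v_k}=p_f+i^k s_k u_f,\qquad
(s_0,s_1,s_2,s_3)=(r_{v_0},R_{v_1},r_{v_2},R_{v_3}).
\end{equation}
\end{lemma}

\begin{proof}
If~\eqref{eq:cross} holds, the triangle $p_fz_{v_k}z_{v_{k+1}}$ has squared
hypotenuse $s_k^2+s_{k+1}^2$ and oriented area $\frac12s_ks_{k+1}$. This gives
(i) and (iii), and (ii) is clear. Conversely, in a pattern (ii) provides a unit
vector $u_f$ such that~\eqref{eq:cross} holds for $k=1,3$. By (i) and
Pythagoras' theorem it holds for $k=0,2$ up to the sign of $s_k$, and (iii)
selects the sign.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15,font=\small]
  \coordinate (A) at (225:1.1);
  \coordinate (B) at (315:1.5);
  \coordinate (C) at (45:1.3);
  \coordinate (D) at (135:1.7);
  \draw[gray] (A)--(B)--(C)--(D)--cycle;
  \draw[thick] (A)--(C) (B)--(D);
  \fill (0,0) circle (1.3pt);
  \node at (0.36,0) {$p_f$};
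  \node[below left] at (A) {$z_{v_0}$};
  \node[below right] at (B) {$z_{v_1}$};
  \node[above right] at (C) {$z_{v_2}$};
  \node[above left] at (D) {$z_{v_3}$};
  \begin{scope}[shift={(3.6,-1)}]
    \draw[thick,->] (0,0)--(0.6,1.649) node[above left] {$a$};
    \draw[thick,->] (0,0)--(1.709,0.4) node[below right] {$b$};
    \draw[gray] (0.6,1.649)--(2.309,2.049)--(1.709,0.4);
    \draw[dashed,->] (0,0)--(2.309,2.049)
      node[above] {$\ell(e^{\rho_v}+ie^{\rho_w})$};
    \node[below left] at (0,0) {$0$};
  \end{scope}
\end{tikzpicture}
\caption{Left: the cross of a square, for positive radii. Right: the rhombus
spanned by $a=r_v+iR_w$ and $b=R_v+ir_w$.}
\label{fig:cross}
\end{figure}

Two neighboring rings of a pattern span a quadrilateral $z_v\,p\,z_w\,q$ with
right angles at $p\in c_v\cap C_w$ and $q\in C_v\cap c_w$. Here $p$ and $q$ are
the touching points of the two squares at the edge $vw$. If one square is
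missing, its point is placed according to (iii). The diagonal $z_vz_w$ cuts the
quadrilateral into two right triangles. Its oriented angle at $z_v$, measured
from the point of the square on the right of $vw$ to that of the square on the
left, is therefore
\begin{equation}
\label{eq:phi}
\varphi_{vw}=\arctan\frac{R_w}{r_v}+\arctan\frac{r_w}{R_v}.
\end{equation}
For $r_v=0$ only the second triangle remains, and the first term is dropped. The
\emph{cone angle} at $v$ is $\Theta_v=\sum_{w\sim v}\varphi_{vw}$. We put
\[
\theta_{vw}=2\arctan(e^{\rho_w-\rho_v})\in(0,\pi),
\qquad\text{so that}\qquad \theta_{vw}+\theta_{wv}=\pi .
\]

\begin{lemma}
\label{lem:rhombus}
Let $\alpha\in(0,\pi)$ and $\beta\in(-\frac\pi2,\frac\pi2)$ be the arguments of
$a=r_v+iR_w$ and $b=R_v+ir_w$. Then $\alpha+\beta=\theta_{vw}$.
\end{lemma}

\begin{proof}
Since $|a|=|b|$, the vectors $a$ and $b$ span a rhombus. Its diagonal
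$a+b=\ell(e^{\rho_v}+ie^{\rho_w})$ bisects the angle between them
(Fig.~\ref{fig:cross}, right). Hence $\frac12(\alpha+\beta)$ and
$\frac12\theta_{vw}$ agree modulo $\pi$. Both lie in
$(-\frac\pi4,\frac{3\pi}4)$, so they are equal.
\end{proof}

\begin{theorem}[Bobenko, Hoffmann, R\"orig]
\label{thm:main}
Let $G$ and $G^*$ be simply connected. An orthogonal ring pattern on $G$ is
determined by its $\rho$-radii up to an orientation preserving Euclidean motion.

A real function $\rho$ on the vertices of $G$ gives the $\rho$-radii of an
orthogonal ring pattern with boundary cone angles $\Theta_v$ if and only if
\begin{equation}
\label{eq:closure}
\sum_{w\sim v}2\arctan(e^{\rho_v-\rho_w})=
\begin{cases}
2\pi & \text{$v$ interior},\\
\pi\Val(v)-\Theta_v & \text{$v$ on the boundary, $\rho_v>0$},\\
\frac\pi2\Val(v)-\Theta_v & \text{$v$ on the boundary, $\rho_v=0$},\\
-\Theta_v & \text{$v$ on the boundary, $\rho_v<0$}.
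\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cross} we have to solve~\eqref{eq:cross} for $u$, $z$ and $p$.
Let a directed edge $vw$ have the square $f$ on its right and the square $g$ on
its left. If $v,w$ are the corners $k,k-1$ of $f$, then they are the corners
$k+1,k+2$ of $g$. So~\eqref{eq:cross} prescribes for $z_w-z_v$ the two values
\[
-i^ku_f\,a\qquad\text{and}\qquad -i^{k+1}u_g\,\bar b ,
\]
with $a,b$ as in Lemma~\ref{lem:rhombus} for even $k$, and interchanged for
odd~$k$. By that lemma $a/\bar b=b/\bar a=e^{i\theta_{vw}}$. Thus the two values
agree if and only if
\begin{equation}
\label{eq:transport}
u_g=-i\,e^{i\theta_{vw}}\,u_f .
\end{equation}

The factor in~\eqref{eq:transport} is inverted when the edge is reversed, so it
is a multiplicative $1$-form on $G^*$. Since $G^*$ is simply connected,
\eqref{eq:transport} has a solution in unit vectors if and only if the product
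of the four factors around each interior vertex $v$ is~$1$. This product is
$\exp(i\sum_w\theta_{vw})$, and the sum lies in $(0,4\pi)$. So the condition is
$\sum_w\theta_{vw}=2\pi$, or equivalently $\sum_w\theta_{wv}=2\pi$. This is the
interior equation in~\eqref{eq:closure}, which is therefore necessary.

If it holds, then $u$ exists and is unique up to a common rotation. Now
\eqref{eq:cross} prescribes a single vector for each directed edge of $G$. These
vectors add up to zero around each square, being the successive differences of
the four points $i^ks_ku_f$. Since $G$ is simply connected, they are the
differences $z_w-z_v$ of a function $z$, unique up to a translation. Then
$p_f=z_{v_k}-i^ks_ku_f$ does not depend on $k$, and~\eqref{eq:cross} is solved.
This proves existence and uniqueness.

It remains to read off the cone angles. The second term of~\eqref{eq:phi} is
$\beta$ and the first is $\alpha-\frac\pi2(1-\sgn\rho_v)$, where $\sgn0=0$.
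By Lemma~\ref{lem:rhombus},
\begin{equation}
\label{eq:phitheta}
\varphi_{vw}=\tfrac\pi2(1+\sgn\rho_v)-\theta_{wv}.
\end{equation}
Summing over $w\sim v$ shows that the boundary equations in~\eqref{eq:closure}
hold exactly when the $\Theta_v$ are the cone angles of the pattern.
\end{proof}

At an interior vertex, \eqref{eq:closure} and~\eqref{eq:phitheta} give
$\Theta_v=2\pi\sgn\rho_v$. If $\rho_v\neq0$, all four angles $\varphi_{vw}$ have
the sign of $\rho_v$, so the four touching points occur in the cyclic order
given by the orientation of the ring.

\begin{remark}[Conventions]
\label{rem:conventions}
(a) In~\cite{BHR} the orientation condition is first worded as the cyclic order
just mentioned. It is then specified edge by edge in a list of four admissible
quadrilaterals \cite[Fig.~3]{BHR}, from which~\eqref{eq:phi} is read off there
as well. Such a specification is needed: if $G$ consists of two squares, no ring
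has four touching points, and one square could be folded over the other. The
list requires the angles of $z_v\,p\,z_w\,q$ at $z_v$ and $z_w$ to have the signs
of $r_v$ and $r_w$. This is our condition (iii). Indeed, for $0<|r_v|<R_v$ the
segment $z_vp$ makes a larger angle with $z_vz_w$ than $z_vq$ does, so the sign
of the angle at $z_v$ is decided by the side on which $p$ lies. The same holds
for $z_w$ and~$q$. External touching in (ii) is as in \cite[Fig.~1]{BHR}, and it
follows from the other conditions unless both inner circles are points.

(b) In~\cite{BHR} every vertex with four neighbors counts as interior and has
cone angle $2\pi\sgn\rho_v$. This includes reentrant corners, which lie in only
three squares. For $\Val(v)=4$ and this value of $\Theta_v$, each boundary
equation in~\eqref{eq:closure} becomes the interior one, so
Theorem~\ref{thm:main} covers that convention too. The equation for a boundary
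vertex with $\rho_v=0$ is not listed in~\cite{BHR}.
\end{remark}

\section{Relation to circle patterns}
\label{sec:circles}

Let $\ell=1$. The interior equations are invariant under
$\rho\mapsto\rho+\delta$, so each ring pattern belongs to a family indexed by
$\delta\in\R$. After rescaling, this family tends to a circle pattern and to its
dual as $\delta\to\pm\infty$ \cite[Cors.~2.5 and~3.1]{BHR}. The proof above
gives an exact formula, an instance of the familiar principle that nets with
parallel edges can be added~\cite{BSu}.

\begin{corollary}
\label{cor:linear}
Let $\rho$ satisfy the interior equations in~\eqref{eq:closure}. There are two
orthogonal circle patterns of opposite orientations, with centers $z_v^\pm$ and
radii $e^{\pm\rho_v}$, such that for every $\delta\in\R$ the points
\begin{equation}
\label{eq:linear}
z_v^\delta=\tfrac12\bigl(e^{\delta}z_v^++e^{-\delta}z_v^-\bigr)
\end{equation}
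are the centers of the ring pattern with $\rho$-radii $\rho+\delta$.
\end{corollary}

\begin{proof}
Equation~\eqref{eq:transport} involves only differences of $\rho$. So we can
build the patterns for $\delta=0$ and $\delta=1$ from the same $u$. Define
$z^\pm$ by requiring~\eqref{eq:linear} for these two values of $\delta$, and
define $p^\pm$ from the touching points in the same way. For fixed $u$,
equation~\eqref{eq:cross} is linear in $(z,p,r,R)$, and the radii belonging to
$\rho+\delta$ are
\[
(r,R)=\tfrac12e^{\delta}\,(e^{\rho},e^{\rho})
     +\tfrac12e^{-\delta}\,(-e^{-\rho},e^{-\rho}).
\]
It follows that
\[
z^+_{v_k}=p^+_f+i^ke^{\rho_{v_k}}u_f,\qquad
z^-_{v_k}=p^-_f-(-i)^ke^{-\rho_{v_k}}u_f .
\]
These formulas say that the four circles of each square meet in one point, with
consecutive circles orthogonal, in counter-clockwise order for $z^+$ and in
clockwise order for $z^-$. By linearity again, $z^\delta$
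solves~\eqref{eq:cross} for every $\delta$, and Lemma~\ref{lem:cross} applies.
\end{proof}

In particular, $2e^{-|\delta|}z^\delta\to z^\pm$ as $\delta\to\pm\infty$. For
$\delta=0$, the ring pattern is the mean of the circle pattern with radii $R+r$
and its dual with radii $R-r$.

\begin{thebibliography}{99}

\bibitem{bobenko}
A.~I. Bobenko.
Spherical and hyperbolic orthogonal ring patterns: integrability and variational
principles. arXiv:2409.06573.

\bibitem{BHR}
A.~I. Bobenko, T.~Hoffmann, and T.~R\"orig.
Orthogonal ring patterns in the plane.
\emph{Geom. Dedicata}, 218, 2024. Numbering as in arXiv:1911.07095.

\bibitem{BHS}
A.~I. Bobenko, T.~Hoffmann, and N.~Smeenk.
Constant mean curvature surfaces from ring patterns: Geometry from
combinatorics. arXiv:2410.08915.

\bibitem{BMS}
A.~I. Bobenko, C.~Mercat, and Yu.~B. Suris.
Linear and nonlinear theories of discrete analytic functions. Integrable
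structure and isomonodromic Green's function.
\emph{J. Reine Angew. Math.}, 583:117--161, 2005.

\bibitem{BS}
A.~I. Bobenko and B.~A. Springborn.
Variational principles for circle patterns and Koebe's theorem.
\emph{Trans. Amer. Math. Soc.}, 356:659--689, 2004.

\bibitem{BSu}
A.~I. Bobenko and Yu.~B. Suris.
\emph{Discrete Differential Geometry: Integrable Structure}.
Graduate Studies in Mathematics 98. Amer. Math. Soc., 2008.

\bibitem{buecking}
U.~B\"ucking.
Approximation of solutions of the sinh-Gordon equation $\Delta u-\sinh(2u)=0$ by
hyperbolic orthogonal ring patterns. arXiv:2607.14348.

\bibitem{schramm}
O.~Schramm.
Circle patterns with the combinatorics of the square grid.
\emph{Duke Math. J.}, 86:347--389, 1997.

\bibitem{tellier}
X.~Tellier, L.~Hauswirth, C.~Douthe, and O.~Baverel.
Discrete CMC surfaces for doubly-curved building envelopes.
In \emph{Advances in Architectural Geometry}, 2018.

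\bibitem{XX}
Z.~Xiong and X.~Xu.
Spherical orthogonal ring patterns on surfaces and modified combinatorial total
geodesic curvatures. arXiv:2607.25705.

\end{thebibliography}

\end{document}
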